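\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb}
\swapnumbers

\newtheorem{Thm}{Theorem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Que}[Thm]{Question}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title{Growth Rates and the Handlebody Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every genus at least three, the least dilatation of a handlebody homeomorphism inducing a given free group automorphism cannot be bounded in terms of the growth rate of the automorphism. This answers a question of Andrew, Hensel, Hughes and Wade. For fully irreducible automorphisms a bound exists, but we show that it is at least exponential. The proofs rest on polynomial estimates for Markov partitions and for the length of a shortest meridian.
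\end{abstract}

\maketitle

\section{Introduction}
\label{introsect}

Let $V$ be an orientable handlebody of genus $g \geq 2$ with boundary $S$, and identify $\pi_1(V)$ with the free group $F_g$. Every $\Phi \in \Out(F_g)$ is induced by an orientation preserving homeomorphism of $V$. The isotopy classes of these homeomorphisms are the \textit{lifts} of $\Phi$. The \textit{growth rate} of an outer automorphism $\Phi$ of a finitely generated group is
$$\EG(\Phi) = \sup_w \ \limsup_{n \to \infty} \|\Phi^n(w)\|^{1/n},$$
where $\|w\|$ is the least word length of a conjugate of $w$. The \textit{dilatation} $\lambda(\psi)$ of a lift $\psi$ is the growth rate of its action on $\pi_1(S)$. We write $L(\Phi)$ for the infimum of the dilatations of the lifts of $\Phi$.

Because $\pi_1(S)$ surjects onto $F_g$, we have $L(\Phi) \geq \EG(\Phi)$. In their list of problems on handlebody groups, Andrew, Hensel, Hughes and Wade~\cite[Section 3.1]{ahhw} ask whether, conversely, $L(\Phi)$ can be bounded above in terms of $\EG(\Phi)$. Hensel~\cite{hensel} had raised the question of comparing the two quantities for fully irreducible automorphisms, and Oertel~\cite[Problem 9.8]{oertel} had posed a related problem. (We call $\Phi$ \textit{fully irreducible} if no positive power of it fixes the conjugacy class of a non-trivial proper free factor, and \textit{atoroidal} if no positive power fixes a non-trivial conjugacy class.)

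In genus two the answer is yes. There Kim and Seo~\cite{kimseo} even find, for each fully irreducible $\Phi$, a pseudo-Anosov lift of dilatation at most $10\,\EG(\Phi)$. In higher genus, it is observed in~\cite{ahhw} that $L(\Phi) \geq \EG(\Phi^{-1})$. This cannot rule out even a polynomial bound, since Handel and Mosher~\cite{hm} proved that $\EG(\Phi^{-1})$ is at most a fixed power of $\EG(\Phi)$.

We will show that the answer is no in every genus greater than two. Below, $|\Phi|$ is the word length of $\Phi$ in a fixed finite generating set for $\Out(F_g)$, and all constants depend only on $g$.

\begin{Thm}
\label{mainthm}
Let $g \geq 3$. For every $N$ there is a $\Phi \in \Out(F_g)$ with $\EG(\Phi) = 1$ and $L(\Phi) > N$. If $g \geq 4$, there is a constant $c > 0$ such that for all large $N$ there is a $\Phi$ with $\EG(\Phi) = 1$, $|\Phi| \leq N$ and $L(\Phi) \geq e^{cN}$.
\end{Thm}

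Only finitely many conjugacy classes of fully irreducible automorphisms have growth rate below a given number, so some bound must hold for these. Our second theorem says that the best bound is exponential in a power of the growth rate, and that an exponential gap is typical.

\begin{Thm}
\label{iwipthm}
Let $g \geq 3$. There are constants $c, C > 0$ such that the following hold for all large $\lambda$.
\begin{enumerate}
\item Every fully irreducible $\Phi \in \Out(F_g)$ with $\EG(\Phi) \leq \lambda$ has $L(\Phi) \leq \exp(C\lambda^{3g-3})$.
\item Among the conjugacy classes of atoroidal, fully irreducible $\Phi$ with $\EG(\Phi) \leq \lambda$, all but a fraction $e^{-c\lambda}$ have $L(\Phi) \geq e^{c\lambda}$.
\end{enumerate}
\end{Thm}

Both theorems come from three lemmas. The first gives the upper bounds. It also shows that the rate in the second half of Theorem~\ref{mainthm} is optimal, apart from the value of $c$.

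\begin{Lem}
\label{upperlem}
There is a constant $C$ such that $L(\Phi) \leq C^{|\Phi|}$ for all $\Phi$. If $\Phi$ is fully irreducible then $L(\Phi) \leq \exp(C\,\EG(\Phi)^{3g-3})$.
\end{Lem}

\begin{Lem}
\label{conglem}
There is a constant $C$ with the following property. If the action $\Phi_*$ of $\Phi$ on $H_1(V;\Z)$ is unipotent, $(\Phi_* - I)^2 \neq 0$, and $\Phi_* \equiv I$ modulo a positive integer $k$, then $k \leq C L(\Phi)^C$.
\end{Lem}

\begin{Lem}
\label{countlem}
There is a constant $C$ such that for every $\Lambda \geq 1$, at most $C\Lambda^C$ conjugacy classes of atoroidal, fully irreducible $\Phi \in \Out(F_g)$ have $L(\Phi) < \Lambda$.
\end{Lem}

We will play Lemma~\ref{countlem} against a theorem of Kapovich and Pfaff, who discovered that fully irreducible automorphisms are far more numerous than pseudo-Anosov maps.

\begin{Thm}[Kapovich and Pfaff~\cite{kp}]
\label{kpthm}
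For $g \geq 3$ there is a $c_0 > 1$ such that for all large $\lambda$, at least $c_0^{\lambda}$ conjugacy classes of atoroidal, fully irreducible $\Phi \in \Out(F_g)$ have $\EG(\Phi) \leq \lambda$.
\end{Thm}

This is the lower bound in Theorem 1.1 of~\cite{kp}. That theorem counts all fully irreducible classes, but the ones constructed for the lower bound are ageometric, and hence atoroidal.

Translation lengths in Outer space and in Teichm\"uller space are logarithms of growth rates. Since the lifts of an atoroidal, fully irreducible automorphism are pseudo-Anosov (Lemma~\ref{palem}), Theorem~\ref{iwipthm} has the following consequence.

\begin{Coro}
Let $g \geq 3$. For all large $R$ there is a fully irreducible element of $\Out(F_g)$ with translation length at most $R$ in Outer space, each of whose lifts has translation length at least $ce^R$ in Teichm\"uller space.
\end{Coro}

Section~\ref{liftsect} collects basic facts about lifts and contains the proof of Lemma~\ref{upperlem}. In Section~\ref{markovsect} we build the Markov partitions on which all later estimates depend. Lemma~\ref{conglem} is proved in Section~\ref{homsect}. We find a short meridian in Section~\ref{meridiansect} and use it in Section~\ref{countsect} to prove Lemma~\ref{countlem}. The two theorems are deduced in Section~\ref{mainthmsect}.

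\section{Lifts and Dilatations}
\label{liftsect}

From now on $C$ denotes a constant that depends only on $g$ and may increase from one line to the next. A \textit{meridian} is an essential simple closed curve in $S$ that bounds a disk in $V$. We identify a lift with the mapping class it induces on $S$; see~\cite{hensel} for background. Every element of $\Out(F_g)$ has a lift, so $L$ is constant on conjugacy classes.

\begin{Def}\textup{
A mapping class of $S$ is \textit{pure} if it has a representative that fixes a (possibly empty) multicurve $\Gamma$ pointwise, preserves each piece of $S$ cut along $\Gamma$, and is isotopic on each piece to the identity or to a pseudo-Anosov map.
}\end{Def}

By Ivanov~\cite{ivanov}, there is an $m$ depending only on $g$ such that $\psi^m$ is pure for every mapping class $\psi$. We have $\lambda(\psi^m) = \lambda(\psi)^m$. The dilatation of a pure class is the largest stretch factor of a pseudo-Anosov piece, or $1$ if there is no such piece; see~\cite[Expos\'e 10]{flp} and~\cite[Section 5]{agolren}.

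The hypothesis $g \geq 3$ in our theorems is needed. The genus-two handlebody is $T \times [-1,1]$ for a one-holed torus $T$, and every $\Phi \in \Out(F_2)$ is induced by a homeomorphism $h$ of $T$. One of the maps $h \times (\pm \mathrm{id})$ is a lift of $\Phi$, and its boundary map consists of two copies of $h$. Thus $L(\Phi) = \EG(\Phi)$ when $g = 2$.

We will twice use the following standard fact.

\begin{Lem}
\label{pflem}
Let $M$ be an irreducible $n \times n$ matrix of non-negative integers and let $v$ be a positive vector with $Mv = \lambda v$. Then $v_j \leq \lambda^{n-1} v_i$ for all $i,j$, and each row of $M$ has sum at most $\lambda^n$.
\end{Lem}

\begin{proof}
If $M_{ij} > 0$ then $v_j \leq \lambda v_i$. Any index can be reached from any other in at most $n-1$ such steps, which gives the first claim. The second follows from $\sum_j M_{ij} v_j = \lambda v_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{upperlem}]
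Choose a lift of each generator of $\Out(F_g)$ and of its inverse. Each of these multiplies the lengths of conjugacy classes in $\pi_1(S)$ by at most $C$. A product of $|\Phi|$ of them is a lift of $\Phi$, and its dilatation is at most $C^{|\Phi|}$.

Now let $\Phi$ be fully irreducible and put $\lambda = \EG(\Phi)$. Bestvina and Handel~\cite[Theorem 1.7 and its proof]{bh} represent $\Phi$ by a train track map on a graph with at most $3g-3$ edges, whose transition matrix is irreducible with spectral radius $\lambda$. By Lemma~\ref{pflem}, the image of an edge crosses at most $\lambda^{3g-3}$ edges. Collapsing a maximal tree, we find that a conjugate $\Phi'$ of $\Phi$ is represented by an automorphism taking the standard basis to words of total length at most $C\lambda^{3g-3}$.

A basis of total length greater than $g$ can be shortened by one of the finitely many Whitehead automorphisms~\cite[Section I.4]{ls}. Hence $|\Phi'| \leq C\lambda^{3g-3}$, and the first part applies to $\Phi'$.
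\end{proof}

\begin{Lem}
\label{palem}
Every lift of an atoroidal, fully irreducible $\Phi$ is pseudo-Anosov on $S$.
\end{Lem}

\begin{proof}
Otherwise a power of the lift fixes the isotopy class of an essential simple closed curve in $S$. Since $\Phi$ is atoroidal, this curve is null-homotopic in $V$, so it bounds a disk. The disk is determined up to isotopy by its boundary. The components of its complement therefore carry non-trivial proper free factors whose conjugacy classes are periodic under $\Phi$, a contradiction.
\end{proof}

\section{Markov Partitions}
\label{markovsect}

In this section $Y$ is a closed orientable surface of genus at most $g$ with at most $6g$ marked points, and $f$ is a pseudo-Anosov map of the marked surface with stretch factor $\lambda$. Marked points count as singular points. The invariant measured foliations give $Y$ a singular Euclidean metric, in which $f$ multiplies horizontal lengths by $\lambda$ and vertical lengths by $\lambda^{-1}$. We are free to rescale the two transverse measures independently.

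By a \textit{segment} we mean a straight arc with no singular point in its interior. A \textit{saddle connection} is a segment with both ends at singular points. A \textit{separatrix} is a horizontal or vertical half-leaf that starts at a singular point. Recall from~\cite[Expos\'e 9]{flp} that no saddle connection is horizontal or vertical, and that every infinite half-leaf is dense.

There are at most $C$ separatrices, so a power of $f$ with exponent depending only on $g$ preserves all of them. In this section we assume that $f$ itself does.

\begin{Def}\textup{
A \textit{Markov partition} is a decomposition of $Y$ into Euclidean rectangles $R_1, \dots, R_n$ with horizontal and vertical sides and with disjoint, embedded, non-singular interiors, such that $f$ takes the union of the vertical sides into itself and $f^{-1}$ takes the union of the horizontal sides into itself.
}\end{Def}

The strip $f(R_i)$ then runs horizontally all the way across each rectangle that it enters. Let $M_{ij}$ be the number of times it crosses $R_j$. The strip $f^r(R_i)$ crosses $R_j$ exactly $(M^r)_{ij}$ times. This is positive for large $r$ because the leaves are dense, so $M$ is primitive. By Wielandt's bound for primitive matrices, all entries of $M^{n^2}$ are positive.

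The next construction is the classical one (compare~\cite[Expos\'e 9]{flp}). We include it to keep track of the constants.

\begin{Lem}
\label{markovlem}
There is a Markov partition with $n \leq C$ rectangles in which singular points occur only at corners. After rescaling the transverse measures, every side of every rectangle has length between $1$ and $Q = \lambda^n$.
\end{Lem}

\begin{proof}
Take a short initial arc of each horizontal separatrix, ending at a point that lies on no vertical separatrix. Follow each vertical separatrix until it first meets one of these arcs. Then prolong each horizontal arc until it first meets one of the vertical arcs. We obtain a graph whose vertices are the singular points and at most $C$ T-junctions.

Each complementary region is a flat surface with straight sides and right-angled corners. By Gauss--Bonnet it is a rectangle or an annulus bounded by closed leaves, and there are no closed leaves. The total number of corners is at most $C$, so $n \leq C$. Every separatrix begins in the graph, so singular points occur only at corners. The vertical part of the graph consists of initial arcs of separatrices, which $f$ preserves and contracts. The same is true of the horizontal part and $f^{-1}$. Thus the rectangles form a Markov partition.

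The widths $w_i$ and heights $h_i$ satisfy $\lambda w_i = \sum_j M_{ij} w_j$ and $\lambda h_j = \sum_i M_{ij} h_i$. Rescale so that the least width and the least height are $1$, and apply Lemma~\ref{pflem} to $M$ and to its transpose.
\end{proof}

Fix this partition and this metric. The rectangles are the faces of a cell structure on $Y$ with at most $C$ cells, whose vertices are the corners. Only finitely many such cell structures occur, up to homeomorphism. Two simple observations will be used repeatedly.

\begin{enumerate}
\item[(a)] A horizontal or vertical segment of length $x$ is a concatenation of at most $x+2$ arcs, each lying in a rectangle, all but the first and last of which run completely across their rectangles. (Where the segment runs along edges, use the rectangles on one fixed side of it.) In particular, if $x \geq 3Q$ then it runs completely across some rectangle.
\item[(b)] Suppose a loop, or a path with ends at vertices, is a concatenation of $N$ arcs each lying in a rectangle. Then it is homotopic (fixing its ends, if any) to an edge path with at most $CN$ edges.
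\end{enumerate}

\begin{Lem}
\label{edgelem}
Let $\gamma$ be an edge loop, or an edge path with ends at singular points, with $N$ edges. Then each of $f(\gamma)$ and $f^{-1}(\gamma)$ is homotopic (fixing its ends, if any) to an edge path with at most $C\lambda^C N$ edges.
\end{Lem}

\begin{proof}
The image of an edge under $f^{\pm 1}$ is a horizontal or vertical segment of length at most $\lambda Q$, and $f$ fixes the singular points. Apply (a) and then (b).
\end{proof}

\begin{Lem}
\label{crosslem}
Let $K = 9\lambda^{n^2+1}Q^2$. A horizontal segment and a vertical segment must meet if the product of their lengths is at least $K$.
\end{Lem}

\begin{proof}
Applying a power of $f$ changes neither the product of the lengths nor the conclusion. We may therefore assume that the vertical segment has length between $3Q$ and $3\lambda Q$. By (a), it runs across some rectangle $R_j$.

The horizontal segment $a$ now has length at least $3\lambda^{n^2}Q$, so $f^{-n^2}(a)$ runs across some rectangle $R_i$. Thus $a$ runs the full length of the strip $f^{n^2}(R_i)$, and this strip crosses $R_j$. The two segments meet in $R_j$.
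\end{proof}

\section{The Action on Homology}
\label{homsect}

A product of Dehn twists about disjoint curves has dilatation one, yet it can act on homology by a matrix with huge entries. So the entries of $\psi_* - I$ are not controlled by $\lambda(\psi)$. The point of this section is that the twisting disappears when we square. (Congruence conditions on homology were used to bound dilatations from below, in a different way, by Farb, Leininger and Margalit~\cite{flm}.)

Let $H = H_1(S;\Z)$ and let $\omega$ be the intersection form.

\begin{Lem}
\label{squarelem}
Let $\psi$ be a mapping class of $S$ such that $\psi_*$ is unipotent on $H$. If $(\psi_* - I)^2$ is non-zero and divisible by $k$, then $k \leq C\lambda(\psi)^C$.
\end{Lem}

\begin{proof}
For $m \geq 1$ we have $(\psi_*^m - I)^2 = (\psi_* - I)^2 U^2$, where $U = I + \psi_* + \dots + \psi_*^{m-1}$. The only eigenvalue of the integer matrix $U$ is $m$, so the hypotheses pass to $\psi^m$. Taking a power that depends only on $g$, we may assume that $\psi$ is pure and that each of its pseudo-Anosov pieces preserves all of its separatrices.

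Let $\Gamma$ be the multicurve in the definition of a pure class, and let $X$ be the result of collapsing each curve of $\Gamma$ to a point. Then $X$ is a union of closed marked surfaces $Y_1, \dots, Y_r$, glued in pairs at their marked points. Up to isotopy fixing the marked points, $\psi$ induces on $Y_i$ a map $f_i$ that is either the identity or pseudo-Anosov with stretch factor at most $\lambda(\psi)$. In the second case, give $Y_i$ the cell structure of Section~\ref{markovsect}. In the first, give it any cell structure with at most $C$ cells in which the marked points are vertices.

The collapse induces a surjection $\kappa : H \to H_1(X;\Z)$. Let $H_0 \subset H$ consist of the classes having zero algebraic intersection with each curve of $\Gamma$. Such a class is represented by a cycle disjoint from $\Gamma$. So for $u \in H_0$ we can write $\kappa(u) = \sum u_i$, uniquely, with $u_i \in H_1(Y_i;\Z)$, and for $u, v \in H_0$ we have
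$$\omega(u,v) = \sum_i \omega_i(u_i, v_i).$$
Here $\omega_i$ is the intersection form of $Y_i$.

Let $x, y \in H$. Represent $\kappa(x)$ and $\kappa(y)$ by edge cycles, and let $x_i$ and $y_i$ be the parts of these cycles in $Y_i$. They are chains whose boundaries lie in the marked points. Since $\psi$ fixes each oriented curve of $\Gamma$, the classes $\psi_*^{-1}x - x$ and $\psi_* y - y$ lie in $H_0$. Since $\psi_*$ preserves $\omega$,
\begin{equation}
\label{formeq}
\begin{split}
\omega\big(x, (\psi_* - I)^2 y\big) &= \omega(\psi_*^{-1}x - x,\ \psi_* y - y) \\
&= \sum_i \omega_i\big(f_i^{-1}(x_i) - x_i,\ f_i(y_i) - y_i\big).
\end{split}
\end{equation}

The left side is a non-zero bilinear form on $H$ whose values are divisible by $k$. The right side shows that it depends only on $\kappa(x)$ and $\kappa(y)$. The group $H_1(X;\Z)$ is generated by embedded edge loops, and each of these has at most $C$ edges. We can therefore choose $x$ and $y$ so that~(\ref{formeq}) is non-zero and $\kappa(x)$, $\kappa(y)$ are represented by two such loops.

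The terms with $f_i$ equal to the identity vanish. In the other terms, Lemma~\ref{edgelem} shows that both cycles are homologous to edge cycles with at most $C\lambda(\psi)^C$ edges. Only finitely many cell structures occur, so edge cycles with $N$ and $N'$ edges have intersection number at most $CNN'$ in absolute value. Thus~(\ref{formeq}) is a non-zero multiple of $k$ with absolute value at most $C\lambda(\psi)^C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{conglem}]
Let $\psi$ be any lift of $\Phi$ and put $B = \psi_* - I$. Let $W$ be the kernel of the surjection $H \to H_1(V;\Z)$. The form $\omega$ identifies $W$ with the dual of $H/W = H_1(V;\Z)$. So $\psi_*$ acts on $H/W$ by $\Phi_*$ and on $W$ by the inverse transpose of $\Phi_*$.

Both actions are unipotent, so $\psi_*$ is unipotent. Both are trivial modulo $k$, so $B(H) \subset W + kH$ and $B(W) \subset kW$. It follows that $B^2(H) \subset kH$. Finally, $B^2 \neq 0$ because it induces $(\Phi_* - I)^2$ on $H/W$. By Lemma~\ref{squarelem}, $k \leq C\lambda(\psi)^C$. Now take the infimum over all lifts.
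\end{proof}

\section{Short Meridians}
\label{meridiansect}

Casson and Long~\cite{cl} showed that a pseudo-Anosov map that extends over a handlebody has a meridian of bounded length, which they found by surgery along high iterates of a given meridian. Their method has been made explicit by Alishahi and Lipshitz~\cite{al} and extended to reducible maps by Agol and Ren~\cite{agolren}. We use the same idea. We need the bound to be polynomial in the dilatation, so we give a complete argument.

Let $f$ be a pseudo-Anosov map of $S$, with no marked points, that preserves every separatrix and has stretch factor $\lambda$. Give $S$ the metric and the partition from Lemma~\ref{markovlem}. All cone angles are at least $3\pi$, so the universal cover is CAT(0). Every essential closed curve $\alpha$ has a shortest representative $\alpha^*$ that is a concatenation of saddle connections, and if $\alpha$ is simple then $\alpha^*$ is a limit of simple closed curves; see~\cite[Section 2]{dlr}. Write $l(\alpha)$ for the length of $\alpha^*$. The map $f$ is affine, so it takes geodesics to geodesics.

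A saddle connection leaves its initial point through the interior of a rectangle, starting at a corner, and cannot end before it leaves that rectangle. Hence every saddle connection, and every essential loop, has length at least $1$.

\begin{Lem}
\label{filllem}
Let $T = 2K + 2Q$ and let $\sigma$ be a saddle connection. Either every horizontal segment of length $T$ meets the interior of $\sigma$, or every vertical segment of length $T$ does.
\end{Lem}

\begin{proof}
Suppose the slope of $\sigma$ has absolute value at least $1$; the other case is symmetric. Choose coordinates on the first rectangle $R$ that $\sigma$ enters, so that $\sigma$ starts at $(0,0)$ and $R \supset [0,1] \times [0,1]$. For each $y \in [\frac14, \frac34]$, the interior of $\sigma$ passes through a point of $R$ at height $y$.

Let $a$ be a horizontal segment of length $T$. By Lemma~\ref{crosslem}, its middle portion of length $2K$ meets the vertical segment $\{\frac12\} \times [\frac14, \frac34]$, say at height $y$. Since $a$ continues for a distance at least $Q$ in both directions, it runs completely across $R$ at height $y$. So it meets the interior of $\sigma$.
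\end{proof}

\begin{Lem}
\label{shortlem}
If $f$ extends over a handlebody bounded by $S$, then this handlebody has a meridian $\mu$ with $l(\mu) \leq C\lambda^C$.
\end{Lem}

\begin{proof}
Let $\mu$ be a meridian for which $l = l(\mu)$ is least. We will show that $l \leq 8(T+1)$. Suppose not.

For large $j$, the meridian $\nu = f^j(\mu)$ intersects $\mu$ essentially. Its geodesic $\nu^* = f^j(\mu^*)$ consists of saddle connections that are longer than $l$, and whose slopes tend to zero as $j$ grows. In particular, $\mu^*$ and $\nu^*$ have no saddle connection in common.

Perturb $\mu^*$ and $\nu^*$ to simple closed curves $\mu'$ and $\nu'$ as follows. Separate repeated saddle connections into nearby parallel strands, and replace the passages through a small disk about each singular point by chords of that disk. Make the perturbation as small as we like, given $j$, and in particular so that $\mu'$ has length at most $l+1$. In the universal cover, a lift of $\mu^*$ and a lift of $\nu^*$ meet in at most one point, since geodesics there are unique and these two share no segment. Two chords meet at most once. So a lift of $\mu'$ and a lift of $\nu'$ meet at most once, and $\mu'$ and $\nu'$ form no bigon.

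Let $D$ and $E$ be disks in the handlebody bounded by $\mu'$ and $\nu'$, isotoped to meet only in arcs. An outermost arc in $E$ cuts off an arc $a \subset \nu'$ whose ends lie on $\mu'$ and whose interior misses $\mu'$. Let $b$ be the shorter of the two arcs of $\mu'$ between the ends of $a$. The simple closed curve $a \cup b$ bounds the union of a subdisk of $E$ and a subdisk of $D$. It is essential because there are no bigons, so it is a meridian and has length at least $l$. Since $b$ has length at most $(l+1)/2$, the arc $a$ has length at least $(l-1)/2$.

A subarc of $a$ of length $(l-1)/2$ passes at most once through the disks about the singular points. Consequently some saddle connection of $\nu^*$ contains in its interior a segment $s_j$ of length $l/4 - 1$ that is followed by the interior of $a$. This segment misses $\mu^*$, because a transverse crossing would survive the perturbation.

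Let $j$ tend to infinity. A subsequence of the $s_j$ converges to a horizontal path of length $l/4 - 1$. This path meets at most one singular point, since there is no horizontal saddle connection. It therefore contains a horizontal segment of length $l/8 - 1 > T$ that avoids both the singular points and the ends of the path. This segment misses $\mu^*$: any intersection would be a transverse crossing at a regular point, and then $s_j$ would meet $\mu^*$ for some large $j$.

The same argument with $f^{-1}$ in place of $f$ gives a vertical segment of length greater than $T$ that misses $\mu^*$. This contradicts Lemma~\ref{filllem}, applied to any saddle connection of $\mu^*$. Hence $l \leq 8(T+1) \leq C\lambda^C$.
\end{proof}

\section{Counting Handlebodies}
\label{countsect}

We keep the notation of Section~\ref{meridiansect}. To count curves, we trade the flat metric for a hyperbolic one of bounded geometry. For each of the finitely many cell structures that can occur on $S$, choose a hyperbolic metric once and for all. The partition for $f$ then determines a hyperbolic metric on $S$, and we write $\ell(\alpha)$ for the length of the geodesic homotopic to $\alpha$ in this metric.

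Up to a factor of $C$, the number $\ell(\alpha)$ is the least number of edges in an edge loop homotopic to $\alpha$. Because only finitely many metrics are involved, geometric intersection numbers satisfy $i(\alpha,\beta) \leq C\ell(\alpha)\ell(\beta)$. For the same reason, and by~\cite{mirz}, for $x \geq 1$ there are at most $Cx^{6g-6}$ isotopy classes of essential simple closed curves with $\ell \leq x$.

\begin{Lem}
\label{hyplem}
Every essential closed curve $\alpha$ satisfies $\ell(f(\alpha)) \leq C\lambda^C \ell(\alpha)$ and $\ell(\alpha) \leq C\lambda^C l(\alpha)$.
\end{Lem}

\begin{proof}
The first inequality follows from Lemma~\ref{edgelem}. For the second, cut $\alpha^*$ into at most $4l(\alpha)$ arcs, and each edge of the cell structure into at most $4Q$ arcs, all of flat length at most $1/3$.

An arc of the first kind meets an arc of the second kind in at most one point. Indeed, two common points would give a loop of length less than $1$, which must be null-homotopic. The two arcs would then share a segment, by the uniqueness of geodesics in the universal cover, but no part of $\alpha^*$ is horizontal or vertical.

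So $\alpha^*$ is a concatenation of at most $CQ\,l(\alpha)$ arcs, each lying in a rectangle. Now apply observation (b) of Section~\ref{markovsect}.
\end{proof}

A single meridian need not determine the handlebody. When the induced automorphism is fully irreducible, however, one short meridian produces enough others.

\begin{Lem}
\label{systemlem}
Suppose $f$ extends over a handlebody $V'$ bounded by $S$ and induces a fully irreducible automorphism of $\pi_1(V')$. Then the kernel of $\pi_1(S) \to \pi_1(V')$ is normally generated by at most $3g-3$ disjoint meridians, each with $\ell \leq C\lambda^C$.
\end{Lem}

\begin{proof}
Let $\mathcal{D}$ be a non-empty collection of disjoint, pairwise non-isotopic, essential disks in $V'$. Let $N$ be the normal closure of $\partial\mathcal{D}$ in $\pi_1(S)$. If $\mathcal{D}$ cuts $V'$ into balls then $N$ is the whole kernel. Assume that it does not, and let $V_1, \dots, V_r$ be the pieces of positive genus.

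We claim that $f(\partial D) \notin N$ for some $D \in \mathcal{D}$. Otherwise $f_*(N) \subset N$, and $f$ induces a surjective endomorphism of
$$\pi_1(S)/N \cong \pi_1(\partial V_1) * \dots * \pi_1(\partial V_r) * F,$$
where $F$ is free. This group is finitely generated and residually finite, hence Hopfian, so the endomorphism is an automorphism. By the uniqueness of Grushko decompositions, it permutes the conjugacy classes of the subgroups $\pi_1(\partial V_i)$. Their images in $\pi_1(V')$ are the non-trivial proper free factors $\pi_1(V_i)$. This contradicts full irreducibility, and the claim follows.

Let $x \geq 1$ be an upper bound for the total length of $\partial\mathcal{D}$. Realize $\partial\mathcal{D}$ and $f(\partial D)$ by hyperbolic geodesics. By Lemma~\ref{hyplem}, the second has length at most $C\lambda^C x$, so they meet in $p \leq C\lambda^C x^2$ points. Let $E$ be a disk bounded by $f(\partial D)$ that meets $\mathcal{D}$ only in arcs.

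Surger $E$ along an arc of intersection that is outermost in $\mathcal{D}$, keep both resulting disks, and repeat. After $p/2$ surgeries we have a collection of disks disjoint from $\mathcal{D}$. Each surgery adds two copies of a subarc of $\partial\mathcal{D}$ to the boundary. So each of the final disks has a boundary of length at most
$$C\lambda^C x + px \leq C\lambda^C x^3.$$
The loop $f(\partial D)$ is a product of conjugates of these boundaries and their inverses, so one of them does not lie in $N$. The corresponding disk is essential and is not isotopic to any member of $\mathcal{D}$. Add it to $\mathcal{D}$.

We begin this process with the disk bounded by the meridian from Lemma~\ref{shortlem}, which has $\ell \leq C\lambda^C$ by Lemma~\ref{hyplem}. The collection can never have more than $3g-3$ members. So after a number of steps bounded in terms of $g$, it cuts $V'$ into balls. The bound $x$ is replaced by $C\lambda^C x^3$ at each step, so the final bound again has the form $C\lambda^C$.
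\end{proof}

The last ingredient is a count of pseudo-Anosov maps. We need only the following consequence of the precise asymptotic formula.

\begin{Thm}[Eskin and Mirzakhani~\cite{em}]
\label{emthm}
For $\Lambda \geq 1$, the mapping class group of $S$ contains at most $C\Lambda^C$ conjugacy classes of pseudo-Anosov elements with dilatation at most $\Lambda$.
\end{Thm}

\begin{proof}[Proof of Lemma~\ref{countlem}]
Choose one representative from each conjugacy class in Theorem~\ref{emthm}. Let $m$, depending only on $g$, be such that the $m$th power of every pseudo-Anosov map of $S$ preserves all separatrices. For each representative $\psi_0$, fix a partition for $f = \psi_0^m$ as in Lemma~\ref{markovlem}, together with the resulting hyperbolic metric.

Let $\Phi$ be atoroidal and fully irreducible with $L(\Phi) < \Lambda$. It has a lift of dilatation less than $\Lambda$, which is pseudo-Anosov by Lemma~\ref{palem}. Conjugating in the mapping class group of $S$, we find a representative $\psi_0$ and a handlebody $V'$ bounded by $S$ such that $\psi_0$ extends over $V'$ and induces $\Phi$, under some isomorphism $\pi_1(V') \cong F_g$. Thus the conjugacy class of $\Phi$ is determined by $\psi_0$ and the kernel of $\pi_1(S) \to \pi_1(V')$.

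The automorphism $\Phi^m$ is fully irreducible. By Lemma~\ref{systemlem}, the kernel is normally generated by at most $3g-3$ simple closed curves of length at most $C\Lambda^C$, in the metric fixed for $\psi_0$. There are at most $C\Lambda^C$ such collections of curves for each $\psi_0$, and at most $C\Lambda^C$ choices of $\psi_0$. Multiplying these bounds proves the Lemma.
\end{proof}

\section{The Main Theorems}
\label{mainthmsect}

Let $x_1, \dots, x_g$ be a basis for $F_g$. An automorphism that takes each $x_i$ to $x_i w_i$, where $w_i$ is a word in $x_1, \dots, x_{i-1}$, will be called \textit{triangular}. By induction on $i$, the lengths of the iterates of $x_i$ grow at most polynomially. So a triangular automorphism has growth rate $1$, and it acts unipotently on homology.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
For $k \geq 1$, let $\Phi_k$ be the triangular automorphism
$$x_2 \mapsto x_2 x_1^k, \qquad x_3 \mapsto x_3 x_2^k,$$
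fixing the other generators. It acts trivially on homology modulo $k$, and $((\Phi_k)_* - I)^2$ takes $[x_3]$ to $k^2[x_1]$. By Lemma~\ref{conglem}, $L(\Phi_k) \geq (k/C)^{1/C}$. This tends to infinity with $k$, while $\EG(\Phi_k) = 1$.

Now let $g \geq 4$. Given two basis elements $x$ and $y$, let $\theta$ be the automorphism $x \mapsto x^2y$, $y \mapsto xy$, fixing the other generators, and put
$$u_n(x,y) = \theta^n(x)\,\theta^{-n}(x)^{-1}.$$
The matrix $A$ of $\theta$ on the span of $[x]$ and $[y]$ satisfies $A + A^{-1} = 3I$. It follows that $A^n - A^{-n} = k_n(A - A^{-1})$, where $k_0 = 0$, $k_1 = 1$ and $k_{n+1} = 3k_n - k_{n-1}$. In particular $k_n \geq 2^{n-1}$, and the homology class of $u_n(x,y)$ is $k_n([x] + 2[y])$.

Let $t$ be a third basis element and let $\rho$ be the automorphism $t \mapsto tx$. The automorphism $t \mapsto t\,u_n(x,y)$ is the composition of $\theta^n \rho\, \theta^{-n}$ and $\theta^{-n}\rho^{-1}\theta^n$, so it has word length at most $Cn$. Composing two automorphisms of this kind, we obtain a triangular automorphism $\Psi_n$ with $|\Psi_n| \leq Cn$, given by
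$$x_3 \mapsto x_3\, u_n(x_1,x_2), \qquad x_4 \mapsto x_4\, u_n(x_1,x_3).$$
It acts trivially on homology modulo $k_n$, and $((\Psi_n)_* - I)^2$ takes $[x_4]$ to $2k_n^2([x_1] + 2[x_2])$. By Lemma~\ref{conglem}, $L(\Psi_n) \geq (2^{n-1}/C)^{1/C}$. Given a large $N$, take $n$ to be the integer part of $N/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iwipthm}]
Part (1) is contained in Lemma~\ref{upperlem}. For part (2), let $C$ be the constant of Lemma~\ref{countlem} and let $c_0$ be the constant of Theorem~\ref{kpthm}. Choose $c > 0$ with $c(C+1) < \log c_0$.

For large $\lambda$, at least $c_0^\lambda$ conjugacy classes of atoroidal, fully irreducible automorphisms have growth rate at most $\lambda$. At most $Ce^{Cc\lambda}$ of them have $L(\Phi) < e^{c\lambda}$. By the choice of $c$, the ratio $Ce^{Cc\lambda}/c_0^\lambda$ is less than $e^{-c\lambda}$ once $\lambda$ is large.
\end{proof}

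The examples in Theorem~\ref{mainthm} grow at least quadratically, and Lemma~\ref{conglem} says nothing about linear growth. Theorem~\ref{iwipthm} also leaves room between the exponents $1$ and $3g-3$. Our methods do not settle either point.

\begin{Que}
For $g \geq 3$, is $L$ unbounded on the linearly growing elements of $\Out(F_g)$? What is the exact order of growth of the largest value of $\log L(\Phi)$, over fully irreducible $\Phi$ with $\EG(\Phi) \leq \lambda$?
\end{Que}

\end{document}
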